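\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\BZ}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodic local minimizers]{Periodic local minimizers of the Ohta--Kawasaki functional under arbitrary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cristoferi showed that, near the $1/k$-rescaling of a strictly stable periodic hypersurface of constant mean curvature, the sharp interface Ohta--Kawasaki functional has a critical point which is a local minimizer among $1/k$-periodic sets. We extend the construction of critical points to all nondegenerate hypersurfaces, with optimal error bounds, and prove that in this regime the periodicity constraint can be dropped for large $k$ only for lamellae. In the main result we remove the constraint for curved patterns by working at the intrinsic length scale. For every small volume fraction, body-centered cubic arrays of almost round droplets in dimension three, and almost triangular arrays in dimension two, are isolated $L^1$-local minimizers among all sets of the same volume, however large the number of periods. The proof includes the stability of the body-centered cubic Coulomb crystal at every wave vector.
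\end{abstract}

\maketitle

\section{Introduction}

Let $\T^N=\R^N/\Z^N$, $N\ge2$, and let $G$ be the zero-mean Green's function of $-\Delta$ on $\T^N$. We are concerned with periodic local minimizers, at fixed volume, of
\begin{equation}\label{eq:F}
\F^\gamma(E):=\mathcal P(E)+\gamma\int_{\T^N}\int_{\T^N}G(x-y)u^E(x)u^E(y)\dd x\dd y .
\end{equation}
Here $\gamma\geq0$, $\mathcal P(E)$ is the perimeter of $E\subset\T^N$, and $u^E:=2\chi_E-1$. This is the $\Gamma$-limit, as $\varepsilon\to0$, of the energy
\begin{equation}\label{eq:OK}
OK^\gamma_\varepsilon(u):=\frac38\int_{\T^N}\Bigl(\varepsilon|\nabla u|^2+\frac{(u^2-1)^2}{\varepsilon}\Bigr)+\gamma\int_{\T^N}\int_{\T^N} G(x-y)u(x)u(y)
\end{equation}
proposed by Ohta and Kawasaki \cite{OK} for diblock copolymers. These materials form periodic patterns. When one phase is scarce, the typical pattern is a body-centered cubic (bcc) array of almost round droplets. For large $\gamma$ the natural length scale of \eqref{eq:F} is $\gamma^{-1/3}$, see \cite{ACO}, so the torus should contain very many periods.

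Flat patterns are well understood. Their local minimality is studied in \cite{AFM,MS}, and Reggiani \cite{Reg} has recently proved that they are global minimizers for volume fraction $1/2$ and $N\le7$, when the optimal width fits the torus. Less is known about curved patterns. Ren and Wei \cite{RW1,RW2} constructed stable configurations of droplets in bounded domains, and strict stability implies $L^1$-local minimality by a theorem of Acerbi, Fusco and Morini \cite{AFM}. In these constructions the number of droplets is fixed first, and the volume fraction is then taken small depending on it. Chen and Oshita \cite{CO} compared lattices of discs with each other, and Muratov \cite{Mur} discussed the stability of periodic patterns at a formal level.

The closest result to ours is the main theorem of Cristoferi \cite{Cri}. Let $\partial E$ be a strictly stable hypersurface of constant mean curvature, and fix $\gamma>0$. For large $k$ he finds a $1/k$-periodic critical set whose distance from the rescaled set $E^k$ is $o(1/k)$ in $C^0$ and $o(1)$ in $C^1$. This set is an isolated local minimizer \emph{among $1/k$-periodic sets}. For the Schwarz P surface and small $\gamma$, Rizzi \cite{Riz} obtained critical points by the implicit function theorem, with an error of order $\gamma$.

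Our purpose is to find out when the restriction to periodic competitors can be removed.

The first result, Theorem~\ref{thm:cmc}, contains the theorem of \cite{Cri} and answers this question in its regime. The critical set exists as soon as $\partial E$ is nondegenerate, whether or not it is stable. Its distance from $E^k$ is $O(\gamma k^{-4})$ in $C^0$ and $O(\gamma k^{-3})$ in $C^1$, and these rates are optimal. If $\partial E$ is flat, it is a local minimizer among all sets. In every other case its Morse index is at least $ck^N$ for large $k$. To obtain curved local minimizers with many periods, one therefore cannot treat the nonlocal term as a small perturbation of the perimeter.

The main result, Theorem~\ref{thm:main}, provides such minimizers. In dimension three it says the following. Place a droplet of radius $r/k$ at each point of the bcc lattice of side $1/k$, and assume
\[
\frac38<\gamma\Bigl(\frac rk\Bigr)^3<\frac{15}4 .
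\]
If $r$ is below a threshold \emph{which does not depend on $k$}, then a small correction of the droplets gives an isolated local minimizer of $\F^\gamma$ with respect to \emph{all} $L^1$-small perturbations of the same volume. The threshold is uniform when $\gamma(r/k)^3$ ranges in a compact subinterval, and both endpoints are sharp. The same holds in the plane for almost triangular lattices, with the interval $(0,3/2)$. Thus, for each fixed small volume fraction and all large $\gamma$, there are exactly periodic droplet patterns of period comparable to $\gamma^{-1/3}$ which are local minimizers, and they are limits of local minimizers of \eqref{eq:OK} (Corollary~\ref{cor:main}). As far as we know, these are the first non-lamellar examples of this kind.

There are two difficulties. First, the second variation has no spectral gap uniform in $k$, because a shear wave with wave vector $q$ costs only $|q|^2$, while the Coulomb kernel is singular as $q\to0$. Proposition~\ref{prop:bloch} deals with this and reduces the problem, in any dimension, to the stability of a lattice of point charges. Second, that stability has to be proved. For the triangular lattice it goes back to Tkachenko \cite{Tka}, and computer-assisted proofs of global minimality for point charges are now available \cite{OAI,Mur2}. For the bcc lattice it is known numerically, see for instance \cite{BPY}. Muratov and Novaga \cite{MN} have proved that bcc is optimal among Bravais lattices, but this concerns affine deformations only, and we know of no earlier proof of stability at all wave vectors. We give one in Proposition~\ref{prop:lattice}. Its numerical input consists of a few values of the exponential and error functions.

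\section{Preliminaries}

Subsets of $\T^N$ are identified with periodic subsets of $\R^N$, and we assume $0<|E|<1$. We write $\nu$ for the outer normal, $B$ for the second fundamental form, $H$ for its trace and $D_\tau$ for the tangential gradient. Integrals over hypersurfaces are taken with respect to $\mathcal H^{N-1}$. If $\psi$ is a small function on $\partial E$, then $E_\psi$ is the set close to $E$ bounded by $\{x+\psi(x)\nu(x):x\in\partial E\}$. We fix $\beta\in(0,1)$. The unit ball is $B_1$, and $\Gamma$ is the fundamental solution of $-\Delta$ in $\R^N$, with $\Gamma=-\frac1{2\pi}\log|x|$ if $N=2$.

\subsection{The functional $\F^\gamma$}

Set $v^E:=G*u^E$ and $\alpha(E,F):=\min_x|E\triangle(x+F)|$. By elliptic regularity, $\|v^E\|_{C^{1,\beta}}$ is bounded independently of $E$.

\begin{definition}
A set $E$ of class $C^2$ is \emph{critical} for $\F^\gamma$ if $H+4\gamma v^E$ is constant on $\partial E$. A set $E$ is a \emph{local minimizer} if, for some $\delta>0$, we have $\F^\gamma(E)\le\F^\gamma(F)$ whenever $|F|=|E|$ and $\alpha(E,F)<\delta$. It is \emph{isolated} if equality forces $\alpha(E,F)=0$.
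\end{definition}

Critical sets are of class $C^{3,\beta}$ by Schauder theory. For an integer $k\ge1$ let $E^k:=\{x:kx\in E\}$. Then $v^{E^k}(x)=k^{-2}v^E(kx)$, and hence
\begin{equation}\label{eq:scale}
\F^\gamma(E^k)=k\,\F^\sigma(E),\qquad \sigma:=\gamma k^{-3}.
\end{equation}
Moreover $\alpha(E^k,F^k)=\alpha(E,F)$, and $E^k$ is critical for $\F^\gamma$ if and only if $E$ is critical for $\F^\sigma$.

\begin{lemma}\label{lem:smooth}
Let $E\subset\T^N$ be smooth. The map $\psi\mapsto v^{E_\psi}(\cdot+\psi\nu)$ is smooth from a neighborhood of $0$ in $C^{2,\beta}(\partial E)$ to $C^{0,\beta}(\partial E)$. The same holds for a bounded smooth $E\subset\R^N$, with $\Gamma*\chi_{E_\psi}$ in place of $v^{E_\psi}$.
\end{lemma}

\begin{proof}
Extend $x+\psi\nu$ to a diffeomorphism $\Theta$ of $\T^N$ depending affinely on $\psi$. Put $d=\det D\Theta$ and $A=d\,D\Theta^{-1}D\Theta^{-T}$. Then $z=v^{E_\psi}\circ\Theta$ solves
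\[
-\operatorname{div}(A\nabla z)=d\Bigl(u^E-\int_{\T^N} u^E d\Bigr),\qquad \int_{\T^N} z\,d=0 .
\]
This linear problem is uniquely solvable in $W^{2,p}$, $p>N$, and $A,d\in C^1$ depend smoothly on $\psi$. So $z\in W^{2,p}$ depends smoothly on $\psi$. The second claim follows after a dilation, since $G-\Gamma$ is smooth near $0$.
\end{proof}

\subsection{Lattices of point charges}

Let $\Lambda\subset\R^N$ be a lattice of covolume $V$. Its dual lattice and Brillouin zone are
\[
\Lambda^*:=\{K:K\cdot\Lambda\subset2\pi\Z\},\qquad \BZ:=\{q:|q|\le|q+K|\text{ for all }K\in\Lambda^*\}.
\]
For $q\in\BZ$ define the distribution
\[
G_q(x):=\frac1V\sum_{K\in\Lambda^*,\ K+q\ne0}\frac{e^{i(K+q)\cdot x}}{|K+q|^2}.
\]
Thus $G_0$ is the Green's function of $\R^N/\Lambda$, and $-\Delta G_q=\sum_{R\in\Lambda}e^{iq\cdot R}\delta_R$ for $q\ne0$.

We use Ewald's splitting. Let $\eta$ be a real radial Schwartz function with $\eta(0)=1$, and set
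\[
W(p):=\frac{\eta(p)}{|p|^2},\qquad \hat f(p):=\frac{1-\eta(p)}{|p|^2},\qquad\text{where }\hat f(p)=\int f(x)e^{-ip\cdot x}\dd x.
\]
Then $f-\Gamma$ is smooth, and $f$ decays rapidly at infinity with all its derivatives. By Poisson summation,
\begin{equation}\label{eq:split}
G_0=\Gamma+h_0,\qquad G_q=\Gamma+h_q+\frac{e^{iq\cdot x}}{V|q|^2}\quad(q\ne0),
\end{equation}
where
\begin{align*}
h_q(x):={}&(f-\Gamma)(x)+\sum_{R\ne0}e^{iq\cdot R}f(x-R)\\
&-\frac{\hat f(q)}Ve^{iq\cdot x}+\frac1V\sum_{K\ne0}W(K+q)e^{i(K+q)\cdot x}.
\end{align*}
This function does not depend on $\eta$. It is smooth in $(q,x)$ near $\BZ\times\{0\}$, and
\begin{equation}\label{eq:parity}
h_{-q}(x)=h_q(-x)=\overline{h_q(x)} .
\end{equation}
Hence $S(q):=-VD^2_x(h_q-h_0)(0)$ is a real symmetric matrix, smooth and even in $q$, with $|S(q)|\le C|q|^2$.

\begin{definition}
The \emph{dynamical matrix} of $\Lambda$ is $\D(q):=|q|^{-2}q\otimes q+S(q)$. We call $\Lambda$ \emph{stable} if there is $c>0$ such that $\D(q)\ge c|q|^2\,\mathrm{Id}$ for all $q\in\BZ\setminus\{0\}$.
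\end{definition}

Differentiating $h_q$ gives, for $e\in\R^N$,
\begin{equation}\label{eq:D}
\begin{split}
\D(q)e\cdot e={}&V\sum_{R\ne0}(1-\cos q\cdot R)\,D^2f(R)e\cdot e\\
&+\sum_{K}W(K+q)\bigl(e\cdot(K+q)\bigr)^2-\sum_{K\ne0}W(K)(e\cdot K)^2 .
\end{split}
\end{equation}

\begin{remark}\label{rem:open}
Stability is invariant under dilations, and it is an open condition. Indeed, if $\Lambda$ is stable, then $\D(q)\ge\frac c2|q|^2\mathrm{Id}$ on a compact neighborhood of $\BZ$. If $\Lambda'\to\Lambda$, this neighborhood eventually contains the Brillouin zone of $\Lambda'$, and $S_{\Lambda'}\to S_\Lambda$ in $C^2$ on it. Both matrices vanish to second order at $0$, so $|S_{\Lambda'}(q)-S_\Lambda(q)|\le o(1)|q|^2$.
\end{remark}

\section{Variations and local minimality}

The first variation of $\F^\gamma$ with normal velocity $\varphi$ is $\int_{\partial E}(H+4\gamma v^E)\varphi$. At a critical set, the second variation along volume preserving flows is given by the form \cite{CS,AFM}
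\begin{equation}\label{eq:second}
\begin{split}
\partial^2\F^\gamma(E)[\varphi]={}&\int_{\partial E}\Bigl(|D_\tau\varphi|^2-|B|^2\varphi^2+4\gamma\,\partial_\nu v^E\varphi^2\Bigr)\\
&+8\gamma\int_{\partial E}\int_{\partial E}G(x-y)\varphi(x)\varphi(y)
\end{split}
\end{equation}
on the space $\widetilde H^1(\partial E)$ of $H^1$ functions with zero mean. The double integral equals
\begin{equation}\label{eq:dual}
\max_{z\in H^1}\Bigl\{2\int_{\partial E}\varphi z-\int|\nabla z|^2\dd x\Bigr\}.
\end{equation}
Let $T(\partial E):=\{a\cdot\nu:a\in\R^N\}$, and let $T^\perp(\partial E)$ be its $L^2$-orthogonal complement in $\widetilde H^1(\partial E)$. The Jacobi operator $J:=-\Delta_\tau-|B|^2$ satisfies
\begin{equation}\label{eq:jacobi}
J(a\cdot\nu)=-a\cdot D_\tau H .
\end{equation}

\begin{definition}
A critical set is \emph{strictly stable} if \eqref{eq:second} is positive on $T^\perp(\partial E)\setminus\{0\}$. A smooth set with constant mean curvature is \emph{nondegenerate} if every $\varphi\in\widetilde H^1(\partial E)$ for which $J\varphi$ is constant belongs to $T(\partial E)$.
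\end{definition}

A set which is strictly stable for the perimeter $\F^0$ is nondegenerate, as one sees by testing $J\varphi$ with the component of $\varphi$ in $T^\perp(\partial E)$. The converse fails, for instance for thin round cylinders of generic radius in $\T^3$.

We shall use the following results of Acerbi, Fusco and Morini \cite[Corollary 3.4, Theorems 1.1 and 1.3]{AFM}.

\begin{theorem}\label{thm:AFM}
Let $E\subset\T^N$ be critical for $\F^\gamma$.
\begin{itemize}
\item[(a)] If $E$ is a local minimizer, then $\partial^2\F^\gamma(E)\ge0$ on $\widetilde H^1(\partial E)$.
\item[(b)] If $E$ is strictly stable, there are $c,\delta>0$ such that $\F^\gamma(F)\ge\F^\gamma(E)+c\,\alpha(E,F)^2$ whenever $|F|=|E|$ and $\alpha(E,F)<\delta$.
\item[(c)] If $E$ is strictly stable, then for small $\varepsilon$ there are $L^1$-local minimizers $u_\varepsilon$ of $OK^\gamma_\varepsilon$ under the constraint $\int u=\int u^E$, with $u_\varepsilon\to u^E$ in $L^1$.
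\end{itemize}
\end{theorem}

\begin{remark}\label{rem:big}
After a dilation, $\partial^2\F^\gamma(E^k)$ becomes a positive multiple of the form \eqref{eq:second} for the periodic set $E$ in the large torus $\R^N/k\Z^N$, with the Green's function of that torus and with $\sigma=\gamma k^{-3}$ in place of $\gamma$. We denote this form by $\mathcal Q_k$. Formula \eqref{eq:dual} holds on the large torus as well.
\end{remark}

\section{Results}

\subsection{Critical points near a constant mean curvature hypersurface}

\begin{theorem}\label{thm:cmc}
Let $E\subset\T^N$ be a smooth nondegenerate set with constant mean curvature. There are $\sigma_0,\varepsilon_0,C>0$ and an integer $k_0$, depending only on $E$, such that the following holds for all $k\ge1$ and $0<\gamma\le\sigma_0k^3$.
\begin{itemize}
\item[(i)] $\F^\gamma$ has a $1/k$-periodic critical set $F=(E^k)_\Psi$ with $|F|=|E|$ and
\[
\|D^j_\tau\Psi\|_{\infty}\le C\gamma k^{j-4}\quad(j=0,1,2),\qquad \|D_\tau H_{\partial F}\|_\infty\le C\gamma/k .
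\]
Any $1/k$-periodic critical set $(E^k)_{\Psi'}$ of the same volume with $k\|\Psi'\|_\infty+\|D_\tau\Psi'\|_\infty<\varepsilon_0$ is a translate of $F$.
\item[(ii)] If $E$ is strictly stable for the perimeter, then $F$ is an isolated local minimizer among $1/k$-periodic sets.
\item[(iii)] If $B\not\equiv0$ on $\partial E$, then $\partial^2\F^\gamma(F)$ is negative definite on a subspace of dimension $\lfloor k/k_0\rfloor^N$. In particular, $F$ is not a local minimizer for $k\ge k_0$.
\item[(iv)] If $B\equiv0$ on $\partial E$, then $F$ is an isolated local minimizer among all sets.
\end{itemize}
\end{theorem}

Part (iv) is a version of known results on lamellae \cite{AFM,MS}, included to complete the alternative. For the Schwarz P surface, Step 1 below corresponds to \cite{Riz}.

\begin{proof}
\emph{Step 1: existence.} Let $Z\subset\R^N$ be the span of the normals of $\partial E$, so that $a\mapsto a\cdot\nu$ is an isomorphism of $Z$ onto $T(\partial E)$. For small $\psi\in C^{2,\beta}(\partial E)$ with $\int\psi\nu=0$, and for $\lambda,\sigma\in\R$ and $a\in Z$, consider the system
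\begin{equation}\label{eq:system}
H_{\partial E_\psi}+4\sigma v^{E_\psi}-\lambda-a\cdot\nu_{E_\psi}=0\ \text{ on }\partial E_\psi,\qquad |E_\psi|-|E|=0 .
\end{equation}
By Lemma~\ref{lem:smooth}, the left-hand sides define a smooth map into $C^{0,\beta}(\partial E)\times\R$. At the solution $E$, $\sigma=0$, its differential in $(\psi,\lambda,a)$ is
\[
(\psi,\lambda,a)\mapsto\Bigl(J\psi-\lambda-a\cdot\nu,\ \int_{\partial E}\psi\Bigr),
\]
which is Fredholm of index zero. It is injective: for an element of the kernel, testing with $a\cdot\nu$ gives $a=0$ by \eqref{eq:jacobi}, and then nondegeneracy gives $\psi=0$ and $\lambda=0$. So for small $\sigma$ there is a locally unique solution $(\psi_\sigma,\lambda_\sigma,a_\sigma)$, smooth in $\sigma$, with $\|\psi_\sigma\|_{C^{2,\beta}}\le C|\sigma|$. Write $E(\sigma):=E_{\psi_\sigma}$.

Energy and volume are invariant under translations. Testing \eqref{eq:system} with $a_\sigma\cdot\nu_{E(\sigma)}$ therefore gives $\int_{\partial E(\sigma)}(a_\sigma\cdot\nu)^2=0$. For small $\sigma$ this quadratic form is positive definite on $Z$. Hence $a_\sigma=0$ and $E(\sigma)$ is critical for $\F^\sigma$. Take $\sigma=\gamma k^{-3}$ and $F:=E(\sigma)^k$. The estimates follow from $\Psi(x)=k^{-1}\psi_\sigma(kx)$ and $D_\tau H_{\partial F}=-4\gamma D_\tau v^F$.

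\emph{Step 2: uniqueness.} By scaling, it suffices to consider critical sets $E_{\psi_n}$ of $\F^{\sigma_n}$ with volume $|E|$, where $\sigma_n\to0$ and $\psi_n\to0$ in $C^1$, and to show that they are eventually translates of $E(\sigma_n)$. Their Lagrange multipliers are bounded, as one sees by testing the weak equation with a fixed extension of $\nu$. Elliptic regularity then bounds $\psi_n$ in $C^{3,\beta}$, so $\psi_n\to0$ in $C^3$.

For small $b\in Z$ write $E_{\psi_n}+b=E_{\psi_{n,b}}$. The continuous maps $b\mapsto\int_{\partial E}\psi_{n,b}\,\nu\in Z$ converge uniformly to the corresponding map for $E$. The latter vanishes at $0$, where its differential $\int\nu\otimes\nu$ is invertible on $Z$. By degree theory there are zeros $b_n\to0$. Since $\psi_{n,b_n}\to0$ in $C^{2,\beta}$, local uniqueness in Step 1 gives $E_{\psi_n}+b_n=E(\sigma_n)$.

\emph{Step 3: proof of (ii).} By compactness of $H^1\subset L^2$, the form $\partial^2\F^0(E)$ is $H^1$-coercive on $T^\perp(\partial E)$. Since $E(\sigma)\to E$ in $C^2$, the form $\int(|D_\tau\varphi|^2-|B|^2\varphi^2)$ is uniformly coercive on $T^\perp(\partial E(\sigma))$ for small $\sigma$. The remaining terms of \eqref{eq:second} are at least $-C\sigma\int\varphi^2$. Thus $E(\sigma)$ is strictly stable, and (ii) follows from Theorem~\ref{thm:AFM}(b) and \eqref{eq:scale}.

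\emph{Step 4: proof of (iii).} We begin with the usual cut-off argument. Take nonzero $\zeta_1,\zeta_2\in C^\infty_c((0,1)^N)$ with disjoint supports, and let $\varphi_i:=\zeta_i(\cdot/k_0)$ on the lift of $\partial E$ to $\R^N$. By periodicity, as $k_0\to\infty$,
\[
k_0^{-N}\int\bigl(|D_\tau\varphi_i|^2-|B|^2\varphi_i^2\bigr)\to-\int_{\R^N}\zeta_i^2\int_{\partial E\cap[0,1)^N}|B|^2<0 .
\]
So we can fix $k_0$ and $c>0$ such that, for all small $\sigma$, both functions satisfy
\begin{equation}\label{eq:neg}
\int\bigl(|D_\tau\varphi|^2-|B|^2\varphi^2\bigr)\le-c\int\varphi^2
\end{equation}
on the lift of $\partial E(\sigma)$. Choose a nontrivial combination of them with zero mean. The torus $\R^N/k\Z^N$ contains $\lfloor k/k_0\rfloor^N$ disjoint integer translates of $(0,k_0)^N$. Let $\varphi$ be in the span of the corresponding translates of this combination. It satisfies \eqref{eq:neg}, and it has zero mean in each cube. Subtracting from $z$ its average in each cube, and using the trace and Poincar\'e inequalities there, we get $\int\varphi z\le C\|\varphi\|_{L^2}\|\nabla z\|_{L^2}$ with $C$ independent of $k$ and $\sigma$. By \eqref{eq:dual}, $\mathcal Q_k[\varphi]\le(-c+C\sigma)\int\varphi^2$. For small $\sigma_0$, this and Theorem~\ref{thm:AFM}(a) prove (iii).

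\emph{Step 5: proof of (iv).} The components of $\partial E$ are parallel flat tori. Locally constant functions solve $J\varphi=0$, so by nondegeneracy there are exactly two components. Hence $E$ lifts to a periodic array of slabs of width $\ell_1$, with gaps of width $\ell_2$. By symmetry it is critical for every $\sigma$, so $E(\sigma)=E$. Moreover $\partial_\nu v^E=-b$, where $b:=\ell_1\ell_2/(\ell_1+\ell_2)$.

In \eqref{eq:dual} take $z=b\varphi/2$ on the interfaces, and $z$ affine on the normal segments between them. If such a segment has length $\ell$ and $\varphi$ takes the values $\varphi',\varphi''$ at its ends, the normal derivative of $z$ contributes
\[
\frac{b^2}{4\ell}\bigl(2\varphi'^2+2\varphi''^2-(\varphi'+\varphi'')^2\bigr).
\]
In total this gives $\frac b2\int\varphi^2-\mathcal R$, where $\mathcal R\ge0$ collects the terms $(\varphi'+\varphi'')^2$. By convexity, the tangential derivatives contribute at most $\frac18b^2(\ell_1+\ell_2)\int|D_\tau\varphi|^2$. Therefore
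\[
\mathcal Q_k[\varphi]\ge\bigl(1-\sigma b^2(\ell_1+\ell_2)\bigr)\int|D_\tau\varphi|^2+8\sigma\mathcal R .
\]
For small $\sigma>0$ the right-hand side is positive unless $\varphi$ is locally constant with opposite values on consecutive interfaces, that is, unless $\varphi=a\cdot\nu$. Theorem~\ref{thm:AFM}(b) applies.
\end{proof}

\begin{remark}
We have $\psi_\sigma=\sigma\psi'+O(\sigma^2)$, where $J\psi'+4v^E$ is constant. So the rate $\gamma k^{-4}$ is attained unless $v^E$ is constant on $\partial E$, in which case $F=E^k$.
\end{remark}

\subsection{Stability of the bcc and triangular lattices}

\begin{proposition}\label{prop:lattice}
The bcc lattice in $\R^3$ and the triangular lattice in $\R^2$ are stable.
\end{proposition}

Let $\kappa:=\min\{|K|^2:K\in\Lambda^*\setminus\{0\}\}$. We normalize the two lattices as follows.
\begin{itemize}
\item For $N=3$, $\Lambda=2\Z^3\cup(2\Z^3+(1,1,1))$. Then $V=4$, $\Lambda^*=\{\pi n:n\in\Z^3,\ n_1+n_2+n_3\text{ even}\}$, $\kappa=2\pi^2$ and $\BZ=\{|q_i|+|q_j|\le\pi\text{ for }i\ne j\}$.
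\item For $N=2$, $\Lambda$ is generated by $(2,0)$ and $(1,\sqrt3)$. Then $V=2\sqrt3$, $\kappa=4\pi^2/3$, and $|q|\le2\pi/3$ on $\BZ$.
\end{itemize}
In \eqref{eq:D} we choose
\[
\eta(p):=(1-|p|^2/\kappa)^2e^{-|p|^2/4}.
\]
The idea of using a nonnegative Fourier weight which vanishes at points of the dual lattice comes from the linear programming bounds of \cite{CE}. Here we only need it to vanish at the shortest vectors. Throughout this subsection $|e|=1$ and $q\in\BZ\setminus\{0\}$.

\begin{lemma}\label{lem:dual}
The second line of \eqref{eq:D} is at least $-10^{-4}|q|^2$ if $N=3$, and at least $-10^{-3}|q|^2$ if $N=2$.
\end{lemma}

\begin{proof}
The terms with $K=0$ or $|K|^2=\kappa$ are nonnegative. Let $|K|^2>\kappa$ and $y_\pm:=|K\pm q|^2$. Then $\sqrt{y_+y_-}\le\frac12(y_++y_-)=|K|^2+|q|^2$ and
\[
(y_+-\kappa)(y_--\kappa)\ge(|K|^2-\kappa)^2-2|q|^2(|K|^2+\kappa).
\]
It follows that $\sqrt{W(K+q)W(K-q)}\ge(1-\theta_K|q|^2)_+W(K)$, where
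\[
\theta_K:=\frac14+\frac1{|K|^2}+\frac{2(|K|^2+\kappa)}{(|K|^2-\kappa)^2}.
\]
With $a=e\cdot K$ and $b=e\cdot q$, the arithmetic-geometric mean inequality gives
\begin{align*}
\tfrac12\bigl[W(K+q)(a+b)^2+W(K-q)(a-b)^2\bigr]&\ge(1-\theta_K|q|^2)_+W(K)|a^2-b^2|\\
&\ge W(K)\bigl[a^2-(1+\theta_Ka^2)|q|^2\bigr].
\end{align*}
In both dual lattices $|K|^2=n\kappa$ with $n$ an integer, and by symmetry the mean of $a^2$ over each such shell is $|K|^2/N$. Pairing $K$ with $-K$, we obtain the lower bound $-|q|^2\sum_{n\ge2}M_n\epsilon_n$, where $M_n$ is the cardinality of the shell and
\[
\epsilon_n:=\frac{(n-1)^2}{n\kappa}e^{-n\kappa/4}\Bigl[1+\frac1N\Bigl(\frac{n\kappa}4+1+\frac{2n(n+1)}{(n-1)^2}\Bigr)\Bigr].
\]
For $n\ge4$ we use $\epsilon_n\le\frac15n^2e^{-n\kappa/4}$ and the packing bound $M_n\le(2\sqrt n+1)^N$.

If $N=3$, then $M_2=6$, $M_3=24$, $\epsilon_2<1.2\cdot10^{-5}$ and $\epsilon_3<2.2\cdot10^{-7}$, while the terms with $n\ge4$ add up to less than $2\cdot10^{-6}$. If $N=2$, then $M_2=0$, $M_3=6$ and $\epsilon_3<5\cdot10^{-5}$, while the remaining terms add up to less than $2\cdot10^{-4}$.
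\end{proof}

The next lemma is a discrete Korn inequality for the first and second neighbors of the bcc lattice. Let $R_0=(1,1,1)$, $R_1=(1,-1,-1)$, $R_2=(-1,1,-1)$, $R_3=(-1,-1,1)$. Put $\omega_j:=1-\cos q\cdot R_j$, $c_i:=\cos q_i$, $s_i:=\sin q_i$, $y_i:=s_ie_i$, and
\begin{gather*}
P:=\tfrac14\sum_j\omega_j=1-c_1c_2c_3,\qquad X:=\sum_is_i^2,\qquad A_2:=\sum_iy_i^2,\\
A_1:=\tfrac14\sum_j\omega_j(e\cdot R_j)^2=P+2(c_3y_1y_2+c_2y_1y_3+c_1y_2y_3).
\end{gather*}

\begin{lemma}\label{lem:korn}
We have $\frac32A_1+A_2\ge\frac34P+\frac18X$ and $P\ge|q|^2/\pi^2$.
\end{lemma}

\begin{proof}
Set $\xi:=c_1-\cos(q_2+q_3)$ and $\zeta:=c_1-\cos(q_2-q_3)$. The addition formulas give
\[
\xi^2=\omega_0\omega_1,\qquad\zeta^2=\omega_2\omega_3,\qquad\xi\zeta=2P-X .
\]
Let $\omega'\le\omega''$ be the two smallest of the $\omega_j$. Permuting the coordinates permutes $\omega_1,\omega_2,\omega_3$, so we may assume that one of $\omega',\omega''$ is a factor of $\xi^2$ and the other is a factor of $\zeta^2$. Let $m:=\min(|\xi|,|\zeta|)$ and $n:=\max(|\xi|,|\zeta|)$. Since $\sum_j(e\cdot R_j)^2=4$, $(e\cdot R_j)^2\le3$ and $\omega_j\le2$,
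\begin{equation}\label{eq:A1}
A_1\ge\tfrac34\omega'+\tfrac14\omega''\ge\tfrac18(3m^2+n^2).
\end{equation}
Next, $\xi-\zeta=2s_2s_3$ and $\xi+\zeta=2(c_1-c_2c_3)$. Completing the square in $y_1$, we find that $Y:=A_1+A_2-P$ equals
\[
(y_1+c_3y_2+c_2y_3)^2+\tfrac14(\xi^2-\xi\zeta)(e_2+e_3)^2+\tfrac14(\zeta^2-\xi\zeta)(e_2-e_3)^2 .
\]
Hence $Y\ge\min\{0,\frac12(m^2-\xi\zeta)\}$. Together with \eqref{eq:A1} and $|\xi\zeta|=mn$, this gives
\begin{align*}
\tfrac32A_1+A_2-\tfrac34P-\tfrac18X&=Y+\tfrac12A_1+\tfrac18\xi\zeta\\
&\ge\tfrac1{16}\min\{3m^2-2mn+n^2,\ 11m^2-6mn+n^2\}\ge0 .
\end{align*}

For the second inequality assume $q_1\ge q_2\ge q_3\ge0$. If $q_1\le\pi/2$, then $0\le c_i\le e^{-q_i^2/2}$. So $P\ge|q|^2/(2+|q|^2)$, and $2+|q|^2\le2+\frac34\pi^2<\pi^2$. If $q_1>\pi/2$, then $c_1<0\le c_2,c_3$. So $P\ge1$, and $|q|^2\le q_1^2+2(\pi-q_1)^2\le\pi^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
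\emph{Step 1: the sum over $\Lambda$.} We have
\[
\hat f(p)=\int_0^{1/4}e^{-u|p|^2}\dd u+\Bigl(\frac2\kappa-\frac{|p|^2}{\kappa^2}\Bigr)e^{-|p|^2/4}.
\]
Thus, with $t=|x|^2$,
\[
\pi^{N/2}f(x)=\frac14\int_1^\infty s^{N/2-2}e^{-st}\dd s+\frac{2\kappa+4t-2N}{\kappa^2}e^{-t}.
\]
Consequently $2\pi^{N/2}D^2f(x)=g_1(t)\,x\otimes x-g_0(t)\,\mathrm{Id}$, with the positive functions
\begin{align*}
g_0(t)&=\int_1^\infty s^{N/2-1}e^{-st}\dd s+\frac{8}{\kappa^2}(\kappa+2t-N-2)e^{-t},\\
g_1(t)&=2\int_1^\infty s^{N/2}e^{-st}\dd s+\frac{16}{\kappa^2}(\kappa+2t-N-4)e^{-t}.
\end{align*}
The first line of \eqref{eq:D} is $V\Sigma/(2\pi^{N/2})$, where
\[
\Sigma:=\sum_{R\ne0}(1-\cos q\cdot R)\bigl[g_1(|R|^2)(e\cdot R)^2-g_0(|R|^2)\bigr].
\]
In both dimensions let $P$ be the mean of $1-\cos q\cdot R$ over the shortest vectors of $\Lambda$. If $R$ is a sum of $n$ shortest vectors $R^{(j)}$, the triangle inequality for $|1-e^{iq\cdot R}|$ gives $1-\cos q\cdot R\le n\sum_j(1-\cos q\cdot R^{(j)})$. The point group of $\Lambda$ is transitive on the shortest vectors, so
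\begin{equation}\label{eq:path}
\text{the mean of $1-\cos q\cdot R$ over the orbit of $R$ is at most $n^2P$.}
\end{equation}
For distant $R$ we shall discard $g_1$ and use \eqref{eq:path}.

\emph{Step 2: the bcc lattice.} The eight vectors with $|R|^2=3$ and the six with $|R|^2=4$ contribute to $\Sigma$ the amount
\begin{equation}\label{eq:shells}
8g_1(3)A_1+16g_1(4)A_2-8g_0(3)P-4g_0(4)X .
\end{equation}
Let
\[
I(t):=e^t\int_1^\infty s^{1/2}e^{-st}\dd s=\frac1t+\frac{\sqrt\pi\,e^t\operatorname{erfc}\sqrt t}{2t^{3/2}}\le\frac1t+\frac1{2t^2}.
\]
Then
\begin{align*}
e^tg_0(t)&=I(t)+2\pi^{-4}(2\pi^2+2t-5),\\
e^tg_1(t)&=\frac{2+3I(t)}t+4\pi^{-4}(2\pi^2+2t-7).
\end{align*}
From $\operatorname{erfc}\sqrt3=0.014305\ldots$ and $\operatorname{erfc}2=0.004677\ldots$ we get $0.3823<I(3)<0.3824$ and $0.2782<I(4)<0.2784$. Hence
\[
8g_1(3)>0.72,\qquad16g_1(4)>0.457,\qquad8g_0(3)<0.322,\qquad4g_0(4)<0.055 .
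\]
By Lemma~\ref{lem:korn}, the quantity \eqref{eq:shells} is at least
\[
0.457\bigl(\tfrac34P+\tfrac18X\bigr)-0.322P-0.055X\ge0.0207P .
\]

Every $R\in\Lambda$ is a sum of $\max_i|R_i|$ shortest vectors, where $R_i$ denotes here the $i$-th coordinate. The next orbits are those of $(2,2,0)$, $(3,1,1)$ and $(2,2,2)$, with $12$, $24$ and $8$ points, and
\[
g_0(8)<2.57\cdot10^{-4},\qquad g_0(11)<1.43\cdot10^{-5},\qquad g_0(12)<5.5\cdot10^{-6}.
\]
All other points have $|R|^2=t\ge16$. For such an integer $t$ there are at most $2(2\sqrt t+1)^2\le11t$ points, and $g_0(t)\le te^{-t}/10$. By \eqref{eq:path}, the part of $\Sigma$ with $|R|^2>4$ is at least
\[
-\Bigl(48g_0(8)+216g_0(11)+32g_0(12)+1.1\sum_{t\ge16}t^3e^{-t}\Bigr)P\ge-0.017P,
\]
the last term in parentheses being smaller than $0.001$. Thus $\Sigma\ge0.0037P$. Since $V/(2\pi^{3/2})>0.359$, Lemmas~\ref{lem:dual} and~\ref{lem:korn} yield
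\[
\D(q)e\cdot e\ge\Bigl(\frac{0.359\cdot0.0037}{\pi^2}-10^{-4}\Bigr)|q|^2\ge3\cdot10^{-5}|q|^2 .
\]

\emph{Step 3: the triangular lattice.} Now let $R_1,R_2,R_3$ be shortest vectors with sum zero, and $\omega_j:=1-\cos q\cdot R_j$. The eigenvalues of $\sum\omega_jR_j\otimes R_j$ are $2(\sum\omega_j\pm|z|)$, where $z:=\sum\omega_je^{2\pi ij/3}$. The numbers $\sqrt{\omega_j}$ satisfy the triangle inequalities, so Heron's formula gives
\[
\Bigl(\sum\omega_j\Bigr)^2-4|z|^2=3\Bigl(2\sum_{i<j}\omega_i\omega_j-\sum\omega_j^2\Bigr)\ge0 .
\]
Hence $\sum\omega_j(e\cdot R_j)^2\ge3P$. Since $g_1(4)>0.037$ and $g_0(4)<0.0192$, the six shortest vectors contribute at least $6(g_1(4)-g_0(4))P\ge0.106P$ to $\Sigma$.

Any other $R$ has $|R|^2=t=4n$ with $n\ge3$, and is a sum of at most $\sqrt{t/3}$ shortest vectors. For these $t$ we have $g_0(t)\le te^{-t}/7$. The rest of $\Sigma$ is therefore at least
\[
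-P\sum_{n\ge3}(2\sqrt n+1)^2\,\frac{16n^2}{21}\,e^{-4n}\ge-0.001P .
\]
Finally, $1-\cos s\ge s^2/12$ for $|s|\le4\pi/3$, so $P\ge|q|^2/6$. As $V/(2\pi)>0.55$, Lemma~\ref{lem:dual} gives $\D(q)e\cdot e\ge0.008|q|^2$.
\end{proof}

\subsection{Uniform stability of lattices of droplets}

In this subsection $N\ge2$ is arbitrary and $\Lambda\supset\Z^N$ is a lattice. For $\mu>0$, the linearization of $H+8\mu\,\Gamma*\chi_\Omega$ at $\Omega=B_1$ is
\[
\mathcal L\varphi:=-\Delta_\tau\varphi-(N-1)\varphi-\frac{8\mu}N\varphi+8\mu\int_{\partial B_1}\Gamma(\cdot-y)\varphi(y).
\]
Its spectrum is classical, see for instance \cite{RW1,RW2}. On spherical harmonics of degree $j$ the integral operator is multiplication by $1/(2j+N-2)$, so $\mathcal L$ has the eigenvalues
\[
\tau_j=(j-1)\Bigl(j+N-1-\frac{16\mu}{N(2j+N-2)}\Bigr).
\]
The exception is $N=2$, $j=0$, where $\tau_0=-1-4\mu$. Set
\begin{equation}\label{eq:window}
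\mu_-:=\frac{N(N-1)(N-2)}{16},\qquad\mu_+:=\frac{N(N+1)(N+2)}{16}.
\end{equation}
Then $\tau_j>0$ for all $j\ge2$ if and only if $\mu<\mu_+$. For $N\ge3$, $\tau_0>0$ if and only if $\mu>\mu_-$.

Fix $[\mu_1,\mu_2]\subset(\mu_-,\mu_+)$ and let $\mu\in[\mu_1,\mu_2]$. In the rest of this subsection all constants, and the meaning of ``$r$ small'', depend only on $\Lambda,\mu_1,\mu_2$ and $\beta$.

\begin{lemma}\label{lem:drop}
For small $r>0$ there is a set $\Omega=(B_1)_\psi$, with $|\Omega|=|B_1|$ and $\|\psi\|_{C^{2,\beta}}\le Cr^N$, such that
\begin{equation}\label{eq:EL}
H+8\mu U\ \text{ is constant on }\partial\Omega,\qquad U(x):=r^{N-2}\int_\Omega G_0(r(x-y))\dd y .
\end{equation}
The set $E:=r\Omega+\Lambda$ is critical for $\F^\sigma$, where $\sigma=\mu r^{-3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:split},
\begin{equation}\label{eq:G0}
r^{N-2}G_0(rz)=\Gamma(z)+\ell_r+r^{N-2}\bigl(h_0(rz)-h_0(0)\bigr),
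\end{equation}
where $\ell_r=r^{N-2}h_0(0)$ if $N\ge3$, and $\ell_r=h_0(0)+\frac1{2\pi}|\log r|$ if $N=2$. The last term of \eqref{eq:G0} is smooth in $(r,z)$. Since $h_0$ is even, it is $O(r^N)$ on bounded sets, with all its $z$-derivatives. The constant $\ell_r$ can be absorbed in the Lagrange multiplier $\lambda$.

By Lemma~\ref{lem:smooth}, equation \eqref{eq:EL} and the volume constraint then form a system for $(\psi,\lambda)$ which is smooth up to $r=0$, where $B_1$ solves it. It maps even functions $\psi$ to even functions. Its linearization at $r=0$ is $(\psi,\lambda)\mapsto(\mathcal L\psi-\lambda,\int\psi)$. This is invertible on even functions, because $\tau_j>0$ for $j\ge2$. The implicit function theorem gives $\Omega$, uniformly in $\mu\in[\mu_1,\mu_2]$. Finally $v^E(rx)=2r^2U(x)$, so \eqref{eq:EL} says that $E$ is critical.
\end{proof}

For $q\in\BZ$ and $\varphi\in H^1(\partial\Omega;\mathbb C)$, with no condition on the mean, define the Hermitian form
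\begin{equation}\label{eq:Qq}
\begin{split}
Q_q[\varphi]:={}&\int_{\partial\Omega}\Bigl(|D_\tau\varphi|^2+(8\mu\,\partial_\nu U-|B|^2)|\varphi|^2\Bigr)\\
&+8\mu r^{N-2}\int_{\partial\Omega}\int_{\partial\Omega}G_q(r(x-y))\overline{\varphi(x)}\varphi(y).
\end{split}
\end{equation}
Every $\varphi$ can be written uniquely as $\varphi=a\cdot\nu+w$, with $a\in\mathbb C^N$ and $\int_{\partial\Omega}w\nu=0$.

\begin{proposition}\label{prop:bloch}
Let $\Lambda$ be stable. There are $c,r_0>0$ such that, for all $r\le r_0$ and all $q\in\BZ$,
\[
Q_q[a\cdot\nu+w]\ge c\bigl(\|w\|_{H^1(\partial\Omega)}^2+r^N|q|^2|a|^2\bigr).
\]
\end{proposition}

We compare $Q_q$ with $Q_0$ rather than with the limit form of the ball. The reason is that $Q_0$ annihilates translations exactly, so that every error involving $a$ will carry a factor $|q|$.

\begin{proof}
Write $\|w\|$ for the $H^1$ norm and $\langle w\rangle:=\int_{\partial\Omega}w$.

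\emph{Step 1: the form $Q_0$.} By \eqref{eq:jacobi} and \eqref{eq:EL}, $J(a\cdot\nu)=8\mu\,a\cdot D_\tau U$. By the divergence theorem,
\[
r^{N-2}\int_{\partial\Omega}G_0(r(x-y))\,a\cdot\nu(y)=-a\cdot\nabla U(x).
\]
The operator associated with $Q_0$ thus sends $a\cdot\nu$ to $8\mu\,a\cdot(D_\tau U+\nu\,\partial_\nu U-\nabla U)=0$. Hence $Q_0[a\cdot\nu+w]=Q_0[w]$.

Pull the form $Q_0[w]-8\mu\ell_r|\langle w\rangle|^2$ back to $\partial B_1$ by $x\mapsto(1+\psi(x))x$, and let $r\to0$. The coefficients of the local terms converge uniformly, since $\psi\to0$ in $C^2$ and $\partial_\nu U\to-1/N$. The map changes distances by a factor $1+o(1)$. By \eqref{eq:G0}, the kernel therefore differs from $\Gamma(x-y)$ by at most $o(1)(1+|\Gamma(x-y)|)$. By Schur's test, the form converges to that of $\mathcal L$ in the norm of forms on $H^1$. The linear functionals $w\mapsto\int w\nu$ converge as well.

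If $N\ge3$, then $\ell_r\to0$ and $\mathcal L$ is coercive on the complement of the harmonics of degree one. If $N=2$, the same coercivity holds after adding a fixed multiple of $|\langle w\rangle|^2$, and $\ell_r\to+\infty$. In both cases, for small $r$,
\begin{equation}\label{eq:Q0}
Q_0[a\cdot\nu+w]\ge c\bigl(\|w\|^2+L_r|\langle w\rangle|^2\bigr),\qquad L_r:=\begin{cases}1&N\ge3,\\|\log r|&N=2.\end{cases}
\end{equation}
This settles $q=0$. From now on $q\ne0$.

\emph{Step 2: truncation of the singular term.} For $M>0$ let
\[
m(q):=\min\{M,|q|^{-2}\},\qquad\D_M(q):=m(q)\,q\otimes q+S(q).
\]
We claim that $M$ can be fixed so that
\begin{equation}\label{eq:DM}
\D_M(q)\ge c|q|^2\,\mathrm{Id}\qquad\text{on }\BZ\setminus\{0\}.
\end{equation}
If $m(q)=|q|^{-2}$, this is the stability of $\Lambda$. Otherwise split $e\in\R^N$ as $e'+e''$, with $e'\perp q$ and $e''\parallel q$. Since $S(q)e'\cdot e'=\D(q)e'\cdot e'$ and $|S(q)|\le C|q|^2$,
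\[
\D_M(q)e\cdot e\ge|q|^2\bigl(c|e'|^2-2C|e'||e''|+(M-C)|e''|^2\bigr),
\]
and the claim follows for large $M$.

Define $\xi_q(z):=h_q(z)-h_0(z)+V^{-1}m(q)e^{iq\cdot z}$ and
\[
\K[\varphi_1,\varphi_2]:=\int_{\partial\Omega}\int_{\partial\Omega}\xi_q(r(x-y))\overline{\varphi_1(x)}\varphi_2(y).
\]
This form is Hermitian, because $\xi_q(-z)=\overline{\xi_q(z)}$. The kernel $e^{irq\cdot(x-y)}$ is positive semidefinite and $m(q)\le|q|^{-2}$, so \eqref{eq:split} gives
\begin{equation}\label{eq:compare}
Q_q[\varphi]\ge Q_0[\varphi]+8\mu r^{N-2}\K[\varphi,\varphi].
\end{equation}

\emph{Step 3: estimates for $\K$.} The function $h_q-h_0$ is smooth and vanishes at $q=0$. Its real part is even in $q$ by \eqref{eq:parity}. Hence, for $z$ in a fixed neighborhood of $0$,
\begin{equation}\label{eq:xi}
|\xi_q|\le C,\qquad|D\xi_q|+|D^2\xi_q|\le C|q|,\qquad|D^3\operatorname{Re}\xi_q|\le C|q|^2 .
\end{equation}
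Moreover $-VD^2\xi_q(0)=\D_M(q)$. Applying the divergence theorem in both variables,
\[
\K[a\cdot\nu,a\cdot\nu]=-r^2\sum_{i,j}\bar a_ia_j\int_\Omega\int_\Omega\partial_{ij}\xi_q(r(x-y))\dd x\dd y .
\]
The imaginary part of $\partial_{ij}\xi_q$ is odd, so its double integral vanishes. By \eqref{eq:xi} and \eqref{eq:DM}, for small $r$,
\begin{equation}\label{eq:aa}
\K[a\cdot\nu,a\cdot\nu]=\frac{r^2|B_1|^2}V\,\D_M(q)a\cdot\bar a+O(r^3|q|^2|a|^2)\ge cr^2|q|^2|a|^2 .
\end{equation}
For the mixed term we apply the divergence theorem in $x$ only, and compare $D\xi_q(r(x-y))$ with $D\xi_q(0)$. For the last term we compare $\xi_q(r(x-y))$ with $\xi_q(0)$. By \eqref{eq:xi},
\[
|\K[a\cdot\nu,w]|\le Cr|q||a|\bigl(|\langle w\rangle|+r\|w\|\bigr),\qquad|\K[w,w]|\le C\bigl(|\langle w\rangle|^2+r\|w\|^2\bigr).
\]
Young's inequality now gives, for $\varphi=a\cdot\nu+w$,
\[
\K[\varphi,\varphi]\ge cr^2|q|^2|a|^2-C|\langle w\rangle|^2-Cr\|w\|^2 .
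\]

\emph{Step 4: conclusion.} Inserting this and \eqref{eq:Q0} in \eqref{eq:compare}, we obtain
\[
Q_q[\varphi]\ge(c-Cr^{N-1})\|w\|^2+(cL_r-Cr^{N-2})|\langle w\rangle|^2+cr^N|q|^2|a|^2 .
\]
Since $r^{N-2}/L_r\to0$ in every dimension $N\geq2$, the proposition follows.
\end{proof}

\subsection{Periodic local minimizers with arbitrarily many periods}

We can now prove the main result. By \eqref{eq:window}, the interval $(\mu_-,\mu_+)$ is $(3/8,15/4)$ for $N=3$ and $(0,3/2)$ for $N=2$.

\begin{theorem}\label{thm:main}
Let $\Lambda\supset\Z^N$ be one of the following:
\begin{itemize}
\item the bcc lattice $\Z^3\cup\bigl(\Z^3+(\frac12,\frac12,\frac12)\bigr)$, with $N=3$;
\item a lattice which, up to a similarity, is sufficiently close to the triangular one, with $N=2$;
\item more generally, any stable lattice, with $N\ge2$.
\end{itemize}
Fix $[\mu_1,\mu_2]\subset(\mu_-,\mu_+)$. There are $r_0,C>0$ such that the following holds for every $r\in(0,r_0]$, every integer $k\ge1$ and every $\gamma$ with
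\[
\mu:=\gamma(r/k)^3\in[\mu_1,\mu_2].
\]
There is a set $\Omega=(B_1)_\psi$, with $|\Omega|=|B_1|$ and $\|\psi\|_{C^{2,\beta}}\le Cr^N$, such that the $1/k$-periodic set
\[
F:=\frac1k(r\Omega+\Lambda)\subset\T^N
\]
is critical and strictly stable for $\F^\gamma$. In particular, there are $c,\delta>0$ such that
\[
\F^\gamma(F')\ge\F^\gamma(F)+c\,\alpha(F,F')^2
\]
for every set $F'\subset\T^N$ with $|F'|=|F|$ and $\alpha(F,F')<\delta$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lattice} and Remark~\ref{rem:open}, $\Lambda$ is stable in all three cases. Let $\Omega$ and $E=r\Omega+\Lambda$ be given by Lemma~\ref{lem:drop}. Since $\sigma=\mu r^{-3}=\gamma k^{-3}$, the set $F=E^k$ is critical for $\F^\gamma$.

Consider the Hermitian extension of the form $\mathcal Q_k$ of Remark~\ref{rem:big}. It is invariant under the finite group of translations $\Lambda/k\Z^N$, of order $n=k^N/V$. Write each character of this group as $R\mapsto e^{iq\cdot R}$, with one representative $q\in\BZ$. Any $\phi$ in the domain of $\mathcal Q_k$ splits as $\phi=\sum_q\phi_q$, where $\phi_q(x+R)=e^{iq\cdot R}\phi_q(x)$ for $R\in\Lambda$. Distinct components are orthogonal for $\mathcal Q_k$. The zero-mean potential generated by $\phi_q$ on the large torus is $\int_{r\partial\Omega}G_q(\cdot-y)\phi_q(y)$. Using $v^E(rx)=2r^2U(x)$ and $\sigma r^3=\mu$, we find
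\begin{equation}\label{eq:bloch}
\mathcal Q_k[\phi]=n\,r^{N-3}\sum_qQ_q[\phi_q(r\,\cdot)].
\end{equation}
Let $r_0$ be as in Proposition~\ref{prop:bloch}; it does not depend on $k$. Then every term of \eqref{eq:bloch} is nonnegative. The sum vanishes only if $\phi_q=0$ for $q\ne0$ and $\phi_0=a\cdot\nu$, that is, only if $\phi$ is an infinitesimal translation. Hence $F$ is strictly stable, and Theorem~\ref{thm:AFM}(b) concludes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
Let $N\in\{2,3\}$. There are $\theta_0,c>0$ with the following property. For every $\theta\in(0,\theta_0)$ and every $\gamma\ge\gamma_0(\theta)$, the functional $\F^\gamma$ has at least $c\,\theta^{1/N}\gamma^{1/3}$ pairwise non-congruent isolated local minimizers of volume $\theta$. Each is a lattice of congruent, almost round droplets, with spacing comparable to $\theta^{-1/N}\gamma^{-1/3}$. For each such set $F$, the function $u^F$ is the $L^1$ limit, as $\varepsilon\to0$, of local minimizers of $OK^\gamma_\varepsilon$ with the same mean.
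\end{corollary}

\begin{proof}
Lattices with a rational basis are dense, and each of them has a dilate containing $\Z^N$. So a lattice $\Lambda$ as in Theorem~\ref{thm:main} exists also for $N=2$. Fix $\Lambda$ and $\mu_1<\mu_2$, and define $r$ by $r^N|B_1|=\theta V$. For small $\theta$ the theorem applies to every integer $k$ between $r(\gamma/\mu_2)^{1/3}$ and $r(\gamma/\mu_1)^{1/3}$. Different values of $k$ give different numbers of droplets. The last assertion is Theorem~\ref{thm:AFM}(c).
\end{proof}

\begin{remark}
The endpoints $\mu_\pm$ are sharp. Fix $\mu>0$ and consider any solutions of \eqref{eq:EL} with $\Omega\to B_1$ in $C^2$ as $r\to0$. If $\mu>\mu_+$, then $\tau_2<0$, so $Q_0$ is negative on some function with zero mean for small $r$. If $N\ge3$ and $\mu<\mu_-$, then $Q_q[1]\to\tau_0\mathcal H^{N-1}(\partial B_1)<0$, uniformly for $q$ away from $0$. Such $q$ occur in \eqref{eq:bloch} for all large $k$. In both cases $F$ is not a local minimizer for small $r$ and large $k$. In the first case the droplets elongate, and in the second they exchange volume.
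\end{remark}

\begin{remark}
The threshold $r_0$ and the estimate of Proposition~\ref{prop:bloch} are uniform in $k$. The constants $c$ and $\delta$ in the last inequality of Theorem~\ref{thm:main} come from Theorem~\ref{thm:AFM} and depend on $F$. We make no claim about global minimality, and for $N\ge4$ we have not exhibited a stable lattice.
\end{remark}

\end{document}
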